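\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\it Proof. }}{\hfill$\square$\par\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ord}{\mathrm{ord}}

\title{The $\ell$-part of the class number in Witt towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract. }We prove that every rational function field
$\F_q(x)$ has geometric $\Z_p$-extensions in which the $\ell$-part
of the class number stays bounded, for each $\ell$ in an explicit
set of primes of positive density. For every $\ell\neq p$ there are
also geometric $\Z_p$-extensions in which it is unbounded.

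\section{Introduction}

Washington [Wa2] proved that, for $\ell\neq p$, the $\ell$-part of
the class number is bounded in the cyclotomic $\Z_p$-extension of an
abelian number field. We ask whether this can happen, and whether it
must happen, in a geometric $\Z_p$-extension of a function field of
characteristic $p$. We begin by describing these extensions.

Let $q$ be a power of the prime $p$. Call a polynomial in $\F_q[x]$
{\it reduced} if each of its exponents is zero or prime to $p$. Take
reduced polynomials $f_i=\sum_ua_{iu}x^u$, $i=0,1,\ldots$, with
$f_0$ non-constant, and form the Witt vector
$$f=\sum_{i\geq0}V^i\Big(\sum_u[a_{iu}x^u]\Big)\in W(\F_q[x]).$$
Here $V$ is the Verschiebung, $[\ \cdot\ ]$ is the Teichm\"uller
map, and $F$ will denote the Frobenius. Let $K_n$ be the field
generated over $K_0=\F_q(x)$ by the first $n$ coordinates of a
solution of $Fy-y=f$. We call $(K_n)_{n\geq0}$ a {\it Witt tower}.
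The Witt towers are exactly the $\Z_p$-extensions of $\F_q(x)$ that
are totally ramified at $\infty$ and unramified elsewhere (see
[KW]). Each $K_n$ has constant field $\F_q$. We write $h_n$ for the
number of its divisor classes of degree zero.

We call a prime $\ell\neq p$ {\it good} if $\ell$ and $-1$ generate
$(\Z/p^n)^\times$ for every $n$. For odd $p$ it is enough to check
this for $n=2$. For $p=2$ the good primes are those with
$\ell\equiv\pm3\pmod 8$, and for $p=3$ those with
$\ell\not\equiv\pm1\pmod 9$. For every $p$ they have positive
density. Our main result says that the growth of the $\ell$-part can
be stopped at any layer.

\begin{theorem}\label{main}
Let $\ell$ be good, let $m\geq1$, and let $f_0,\ldots,f_{m-1}$ be
given. Then $f_m,f_{m+1},\ldots$ can be chosen so that
$$\ord_\ell(h_n)=\ord_\ell(h_m)\quad\text{for all }n\geq m.$$
In particular, taking $m=1$ and $f_0=x$, we get a Witt tower in
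which no $h_n$ is divisible by $\ell$.
\end{theorem}

The largest upper ramification break $d_n$ of $K_n/K_0$ at $\infty$
is given by Schmid's formula [Sc, KW]
\begin{equation}\label{schmid}
d_0=0,\qquad d_{n+1}=\max(pd_n,\deg f_n).
\end{equation}
Accordingly, we say that a positive integer $d$ {\it may follow}
$d_n$ if either $d=pd_n$, or $d>pd_n$ and $p\nmid d$. A sequence
$0=d_0,d_1,\ldots$ is {\it admissible} if each term after $d_0$ may
follow the one before it. The sequence of breaks determines the
genera of the $K_n$. Under a stronger hypothesis on $\ell$ we can
prescribe it.

\begin{theorem}\label{breaks}
Suppose that $p$ is odd and $\ell$ is a primitive root modulo $p^2$,
or that $\ell$ is good and divides $q-1$. Then every admissible
sequence is the sequence of breaks of a Witt tower in which no $h_n$
is divisible by $\ell$.
\end{theorem}

The next theorem shows that boundedness is not automatic, even when
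the breaks grow as slowly as possible.

\begin{theorem}\label{unbounded}
Let $N$ be a positive integer prime to $p$. In the Witt tower of
$f=[x^N]$, whose breaks are $d_n=Np^{n-1}$ for $n\geq1$, the class
group of $K_n$ contains $(\Z/N)^{p^n-1}$.
\end{theorem}

So, for $\ell$ as in Theorem \ref{breaks}, there are two towers with
the same breaks $\ell p^{n-1}$, one with $\ord_\ell(h_n)=0$ and the
other with $\ord_\ell(h_n)\geq p^n-1$. In the last section we carry
Theorem \ref{unbounded} over to arbitrary base fields and to
cyclotomic function fields.

Earlier work on geometric $\Z_p$-extensions has dealt mainly with
$p$-adic invariants. The $p$-part of the class number was studied by
Mazur--Wiles [MW], Gold--Kisilevsky [GK] and Wan [Wn], the Newton
slopes by Davis--Wan--Xiao [DWX], and the $p$-torsion group schemes
by Booher--Cais [BC]. We know of no earlier example of a geometric
$\Z_p$-extension and a prime $\ell\neq p$ for which the $\ell$-part
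was proved to be bounded. The proofs of Washington [Wa2] and Sinnott
[Si] rest on the description of the $L$-values by Bernoulli numbers
and rational functions, which we do not have here. Theorem
\ref{unbounded} is much easier. It adapts the argument with
completely split primes by which Iwasawa [Iw] produced positive
$\mu$-invariants and Washington [Wa] produced unbounded $\ell$-parts
over number fields.

We prove Theorems \ref{main} and \ref{breaks} one layer at a time, by
averaging over the next coordinate of the Witt vector. The use of an
exact average to obtain an indivisible class number goes back at
least to Hartung [Ha]. For characters of order $p$, averages over
families of polynomials were studied by Entin [En], and moments were
computed by Florea--Jones--Lal\'{\i}n [FJL]. We express the first two
moments for characters of order $p^{n+1}$ through the $L$-function
of the layer below. The second moments satisfy a recurrence in the
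break whose last inhomogeneous term is, up to sign, a power of $q$.
Hence they cannot all vanish modulo a prime above $\ell$.

The method does not settle everything. The towers in Theorems
\ref{main} and \ref{breaks} depend on $\ell$, and we do not decide
what happens in a given tower such as that of $f=[x]$. If $\ell$ is
not good, we control only two of the Galois conjugates of each
$L$-value (Proposition \ref{step}), which is not enough to bound the
$\ell$-part of $h_n$.

\section{The characters of a Witt tower}

This section reduces our problem to the non-vanishing of $L$-values
modulo one prime.

Fix primitive $p^n$-th roots of unity $\zeta_n\in\mathbb{C}$ with
$\zeta_{n+1}^p=\zeta_n$. Let $P\in\F_q[x]$ be monic irreducible with
a root $\alpha$. Its Frobenius element in the Galois group $\Z_p$ of
the tower is $\Tr_{W(\F_q(\alpha))/\Z_p}f(\alpha)$. Put
$$\chi_n(P)=\zeta_n^{\Tr_{W(\F_q(\alpha))/\Z_p}f(\alpha)},$$
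and extend $\chi_n$ multiplicatively to all monic polynomials. Then
$\chi_0=1$, $\chi_{n+1}^p=\chi_n$, and $\chi_n$ depends only on
$f_0,\ldots,f_{n-1}$. For a power $\chi$ of $\chi_n$, let
$$L(\chi,t)=\sum_{g\text{ monic}}\chi(g)t^{\deg g}
=\prod_P(1-\chi(P)t^{\deg P})^{-1}.$$

We use two classical facts (see [We] and [Ro, Chapter 9]). Let
$n\geq1$ and $\chi=\chi_n^a$ with $p\nmid a$, so that $\chi$ has
conductor $(d_n+1)\infty$. First, there are algebraic integers
$\alpha_j$ with $\alpha_j\overline{\alpha}_j=q$ such that
\begin{equation}\label{weil}
L(\chi,t)=\prod_{j=1}^{d_n-1}(1-\alpha_jt),\qquad
L(\chi^{-1},t)=\prod_{j=1}^{d_n-1}(1-q\alpha_j^{-1}t).
\end{equation}
Secondly, the factorization of the zeta function of $K_n$ gives
\begin{equation}\label{cnf}
h_0=1,\qquad h_n=h_{n-1}\prod_{a\in(\Z/p^n)^\times}L(\chi_n^a,1).
\end{equation}

From now on $\ell$ is a prime different from $p$, and $\fl$ is a
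maximal ideal above $\ell$ in the ring of all algebraic integers.
Congruences are taken modulo $\fl$ in the localization at $\fl$.

\begin{lemma}\label{reduce}
Let $n\geq1$. Each of the following conditions implies that
$\ord_\ell(h_n)=\ord_\ell(h_{n-1})$.
\begin{enumerate}
\item[(a)] $\ell$ is good and $L(\chi_n,1)L(\chi_n^{-1},1)\not\equiv0$.
\item[(b)] $\ell$ is as in Theorem \ref{breaks} and $L(\chi_n,1)\not\equiv0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\chi=\chi_n^a$ with $p\nmid a$. By (\ref{weil}),
$L(\chi,1)=\sum_{\deg g<d_n}\chi(g)$, and so
$$L(\chi^\ell,1)\equiv L(\chi,1)^\ell.$$
In case (a), every class in $(\Z/p^n)^\times$ has the form
$\pm\ell^j$, so no factor of the product in (\ref{cnf}) vanishes
modulo $\fl$. The same argument covers case (b) when $p$ is odd and
$\ell$ is a primitive root modulo $p^2$, since every class is then a
power of $\ell$. Finally, let $\ell$ be good and $q\equiv1$. The
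$\alpha_j$ divide $q$, so they are units at $\fl$, and (\ref{weil})
gives
$$L(\chi_n^{-1},1)\equiv\prod_j(1-\alpha_j^{-1})
=L(\chi_n,1)\prod_j(-\alpha_j)^{-1}.$$
This brings us back to case (a).
\end{proof}

For a monic $g$ and $u\geq0$, let $s_u(g)\in\F_q$ be the sum of the
$u$-th powers of the roots of $g$, counted with multiplicity. Thus
$s_0(g)$ is the image of $\deg g$ in $\F_q$. For $b=\sum_ub_ux^u$,
put
$$\psi_b(g)=\zeta_1^{\Tr_{\F_q/\F_p}(\sum_ub_us_u(g))}.$$

\begin{lemma}\label{twist}
Let $b$ be reduced. Replacing $f_n$ by $f_n+b$ replaces $\chi_{n+1}$
by $\chi_{n+1}\psi_b$.
\end{lemma}
\begin{proof}
Modulo $V^{n+1}$, the vector $V^n(w)$ depends only on the first
coordinate of $w$, and it does so additively. Hence $f$ changes by
$V^n[b]$ modulo $V^{n+1}$. The trace commutes with $V$, so the
Frobenius element of $P$ changes, modulo $p^{n+1}$, by
$$p^n\,\Tr_{\F_q(\alpha)/\F_p}b(\alpha)
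=p^n\,\Tr_{\F_q/\F_p}\Big(\sum_ub_us_u(P)\Big).$$
It remains to note that $\zeta_{n+1}^{p^n}=\zeta_1$.
\end{proof}

\section{The family of continuations}

Here we introduce the families over which we average, and prove their
orthogonality relation.

Fix $n\geq0$ and $f_0,\ldots,f_{n-1}$, and let $d$ be an integer that
may follow $d_n$. Let $B_d$ be the $\F_q$-vector space of reduced
polynomials of degree less than $d$, constants included. We let $f_n$
run through
$$x^d+B_d\ \text{ if }p\nmid d,\qquad B_d\ \text{ if }d=pd_n.$$
By (\ref{schmid}), every such choice gives $d_{n+1}=d$. Let
$\mathcal{F}_d$ be the family of the resulting characters
$\chi=\chi_{n+1}$, indexed by $B_d$. Its members satisfy
$\chi^p=\chi_n$. For a function $\Phi$ on $\mathcal{F}_d$, write
$$\langle\Phi(\chi)\rangle_d=\frac1{|B_d|}\sum_{\chi\in\mathcal{F}_d}\Phi(\chi).$$
The number $|B_d|$ is a power of $p$. Therefore, if the values of
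$\Phi$ are algebraic integers and
$\langle\Phi(\chi)\rangle_d\not\equiv0$, then $\Phi(\chi)\not\equiv0$
for some $\chi\in\mathcal{F}_d$.

\begin{lemma}\label{orth}
Let $g_1,g_2$ be monic polynomials whose product has at most $d$
distinct roots. If $g_1/g_2=(r_1/r_2)^p$ with $r_1,r_2$ monic, then
$$\langle\chi(g_1)\chi(g_2)^{-1}\rangle_d=\chi_n(r_1)\chi_n(r_2)^{-1}.$$
If $g_1/g_2$ is not of this form, the average is zero.
\end{lemma}
\begin{proof}
The first assertion holds because $\chi^p=\chi_n$. Suppose now that
the average is not zero. By Lemma \ref{twist}, the character
$b\mapsto\psi_b(g_1)\psi_b(g_2)^{-1}$ of $B_d$ must be trivial. The
trace form of $\F_q/\F_p$ is non-degenerate, so $s_u(g_1)=s_u(g_2)$
for $u=0$ and for all $u<d$ prime to $p$. Since $s_{pu}=s_u^p$, the
equality holds for all $0\leq u<d$.

In $\F_q((1/x))$ we have $g'/g=\sum_{u\geq0}s_u(g)x^{-u-1}$. Hence
the rational function
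$$\frac{g_1'}{g_1}-\frac{g_2'}{g_2}$$
vanishes to order at least $d+1$ at $\infty$. Its poles are simple,
and there are at most $d$ of them, so it is zero. Thus $g_1/g_2$ has
derivative zero. As $\F_q$ is perfect, $g_1/g_2$ is a $p$-th power in
$\F_q(x)$, and its $p$-th root is again a quotient of monic
polynomials.
\end{proof}

\section{The first moment}

The goal of this section is Theorem \ref{breaks}. We keep the
notation of \S3.

\begin{prop}\label{first}
If $n\geq1$, then $\langle L(\chi,t)\rangle_d=L(\chi_n,t^p)$.
\end{prop}
\begin{proof}
For $\chi\in\mathcal{F}_d$ we have
$L(\chi,t)=\sum_{\deg g<d}\chi(g)t^{\deg g}$. Lemma \ref{orth} with
$g_2=1$ gives
$$\langle L(\chi,t)\rangle_d=\sum_{p\deg r<d}\chi_n(r)t^{p\deg r},$$
where $r$ runs through monic polynomials. This is the truncation of
$L(\chi_n,t^p)$ modulo $t^d$. By (\ref{weil}), $L(\chi_n,t^p)$ has
degree $p(d_n-1)<d$, so nothing is lost.
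\end{proof}

The first layer needs a separate argument.

\begin{lemma}\label{start}
If $n=0$, then $L(\chi,1)\not\equiv0$ for some $\chi\in\mathcal{F}_d$.
\end{lemma}
\begin{proof}
Here $p\nmid d$. Write $d=pk+j$ with $0<j<p$. The monic $p$-th powers
of degree less than $d$ are the $r^p$ with $\deg r\leq k$. The monic
$g$ of degree less than $d$ for which $g/x^j$ is a $p$-th power are
the $x^jr^p$ with $\deg r\leq k-1$. If $\deg g<d$, then $gx^j$ has at
most $d$ distinct roots. So Lemma \ref{orth} applies with $g_2=1$ and
with $g_2=x^j$. As $\chi_0=1$, it gives
$$\big\langle(1-\chi(x)^{-j})L(\chi,1)\big\rangle_d
=\sum_{i=0}^kq^i-\sum_{i=0}^{k-1}q^i=q^k\not\equiv0.$$
\end{proof}

We can now deduce Theorem \ref{breaks}. Let $(d_n)$ be admissible. By
Lemma \ref{start} we may choose $f_0$ of degree $d_1$ with
$L(\chi_1,1)\not\equiv0$. Suppose that $f_0,\ldots,f_{n-1}$ have been
chosen, with breaks $d_1,\ldots,d_n$ and with
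$L(\chi_n,1)\not\equiv0$. Proposition \ref{first} gives
$$\langle L(\chi,1)\rangle_{d_{n+1}}=L(\chi_n,1)\not\equiv0.$$
Hence some $f_n$ gives the break $d_{n+1}$ and
$L(\chi_{n+1},1)\not\equiv0$. In the tower built in this way,
Lemma \ref{reduce}(b) shows that $\ord_\ell(h_n)=\ord_\ell(h_0)=0$
for all $n$.

\section{The second moment}

We turn to Theorem \ref{main}. Two conjugate $L$-values must now be
controlled together, with no hypothesis on the layer below.

Fix $n\geq1$ and $f_0,\ldots,f_{n-1}$. Put
$$\Lambda(\chi,t)=L(\chi,t)L(\chi^{-1},t),\qquad
R(t)=(1-qt^{2p})\Lambda(\chi_n,t^p),$$
and define algebraic integers $M_1,M_2,\ldots$ by
\begin{equation}\label{defM}
\sum_{d\geq1}M_dt^{d-1}=\frac{R(t)}{(1-t)(1-qt)}.
\end{equation}
In the next two lemmas, $d$ is an integer that may follow $d_n$.

\begin{lemma}\label{afe}
For $\chi\in\mathcal{F}_d$, the number $\Lambda(\chi,1)$ is the
coefficient of $t^{d-1}$ in
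$$\frac{(1-qt^2)\Lambda(\chi,t)}{(1-t)(1-qt)}.$$
\end{lemma}
\begin{proof}
Put $D=d-1$ and $\Lambda(\chi,t)=\sum_{k=0}^{2D}c_kt^k$. By
(\ref{weil}), $\Lambda(\chi,t)$ is a product of $D$ factors of the
form $1-\beta t+qt^2$. Hence $c_{2D-k}=q^{D-k}c_k$, and
$$\Lambda(\chi,1)=\sum_{k\leq D}c_k+\sum_{k<D}q^{D-k}c_k.$$
The right-hand side is the coefficient of $t^D$ in the product of
$\Lambda(\chi,t)$ with
$$\frac1{1-t}+\frac{qt}{1-qt}=\frac{1-qt^2}{(1-t)(1-qt)}.$$
\end{proof}

\begin{lemma}\label{euler}
The power series $\langle\Lambda(\chi,t)\rangle_d$ and
$R(t)/(1-qt^2)$ agree modulo $t^d$.
\end{lemma}
\begin{proof}
We have
$$\Lambda(\chi,t)=\sum_{g_1,g_2}\chi(g_1)\chi(g_2)^{-1}t^{\deg g_1+\deg g_2},$$
and Lemma \ref{orth} applies to all terms of degree less than $d$.
The pairs that survive the average are those in which every $P$ has
the same multiplicity modulo $p$ in $g_1$ and in $g_2$. The sum over
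all pairs with this property is an Euler product. With $z=t^{\deg P}$
and $w=\chi_n(P)$, its factor at $P$ is
\begin{align*}
\sum_{\substack{i,j\geq0\\ p\mid i-j}}w^{(i-j)/p}z^{i+j}
&=\frac1{1-z^2}\Big(1+\sum_{k\geq1}(w^k+w^{-k})z^{pk}\Big)\\
&=\frac{1-z^{2p}}{(1-z^2)(1-wz^p)(1-w^{-1}z^p)}.
\end{align*}
Since $\prod_P(1-t^{\deg P})=1-qt$, the product of these factors is
$R(t)/(1-qt^2)$.
\end{proof}

Combining the two lemmas gives the second moment.

\begin{corollary}\label{second}
If $d$ may follow $d_n$, then $\langle\Lambda(\chi,1)\rangle_d=M_d$.
\end{corollary}

The following statement holds for every prime $\ell\neq p$.

\begin{prop}\label{step}
Let $n\geq1$, and let $f_0,\ldots,f_{n-1}$ be given. Then $f_n$ can
be chosen so that $d_{n+1}\leq2pd_n+3$ and
$$L(\chi_{n+1},1)L(\chi_{n+1}^{-1},1)\not\equiv0.$$
\end{prop}
\begin{proof}
Put $e=2pd_n$. By Corollary \ref{second}, it is enough to find an
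integer $d$, prime to $p$, with $pd_n<d\leq e+3$ and
$M_d\not\equiv0$.

By (\ref{weil}), $\Lambda(\chi_n,t)$ has leading term
$q^{d_n-1}t^{2d_n-2}$. So $R(t)$ has leading term $-q^{d_n}t^e$.
Multiply (\ref{defM}) by $(1-t)(1-qt)$ and compare the coefficients
of $t^e$, $t^{e+1}$ and $t^{e+2}$. This gives
\begin{align*}
M_{e+1}-(1+q)M_e+qM_{e-1}&=-q^{d_n},\\
M_{e+2}-(1+q)M_{e+1}+qM_e&=0,\\
M_{e+3}-(1+q)M_{e+2}+qM_{e+1}&=0.
\end{align*}
The integers $e-1$ and $e+1$ are prime to $p$ and exceed $pd_n$. So
we may assume that $M_{e-1}\equiv M_{e+1}\equiv0$. The first relation
then reads $(1+q)M_e\equiv q^{d_n}$, whence $M_e\not\equiv0$. The
other two give
$$M_{e+2}\equiv-qM_e\not\equiv0,\qquad
M_{e+3}\equiv-q^{d_n+1}\not\equiv0.$$
At least one of $e+2$ and $e+3$ is prime to $p$, and we take it for
$d$.
\end{proof}

To obtain Theorem \ref{main}, choose $f_m,f_{m+1},\ldots$
successively by Proposition \ref{step}. Since $\ell$ is good, Lemma
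\ref{reduce}(a) gives $\ord_\ell(h_{n+1})=\ord_\ell(h_n)$ for all
$n\geq m$. If $f_0=x$, then $K_1$ is the rational function field
defined by $y_0^p-y_0=x$. So $h_1=1$, which gives the last assertion
of the theorem.

\section{The tower of a monomial}

This section contains the proof of Theorem \ref{unbounded}.

Put $z=x^N$, and let $(E_n)$ be the Witt tower of $[z]$ over
$\F_q(z)$. Then $K_n=E_n(x)$. The vector $[z]$ vanishes at $z=0$, so
this place splits in $E_n$ into places $P_1,\ldots,P_{p^n}$ of degree
one. Let $P_\infty$ be the place of $E_n$ above $\infty$. The divisor
of $z$ in $E_n$ is
$$P_1+\cdots+P_{p^n}-p^nP_\infty.$$
Its coefficients are prime to $N$. Hence $K_n/E_n$ has degree $N$ and
is totally ramified at each of these places. Let $Q_i$ and $Q_\infty$
be the places of $K_n$ above them. They have degree one.

Let $A$ be the class group of $K_n$ modulo the image of the class
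group of $E_n$, both taken in degree zero. The divisor
$N(Q_i-Q_\infty)$ is the pull-back of $P_i-P_\infty$, so there is a
homomorphism
$$\phi:(\Z/N)^{p^n}\rightarrow A,\qquad
(a_i)\mapsto\sum_ia_i(Q_i-Q_\infty).$$

\begin{lemma}\label{kernel}
If $(a_i)$ lies in the kernel of $\phi$, then the $a_i$ are all equal
in $\Z/N$.
\end{lemma}
\begin{proof}
Lift the $a_i$ to integers, and write
$\sum_ia_i(Q_i-Q_\infty)=C+\mathrm{div}(w)$, where $w\in K_n^\times$
and $C$ is the pull-back of a divisor of $E_n$. Extend the constants
to $\overline{\F}_q$. The extension $K_n/E_n$ becomes cyclic, with a
generator $\sigma$ that multiplies $x$ by a primitive $N$-th root of
unity $\xi$. Now $\sigma$ fixes $C$, $Q_\infty$ and each $Q_i$, so it
fixes $\mathrm{div}(w)$. Thus $\sigma(w)/w$ is a constant, and it has
the form $\xi^j$ because $\sigma^N=1$. Then $w/x^j$ lies in
$\overline{\F}_qE_n$, and its order at $Q_i$ is divisible by $N$. So
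is the coefficient of $Q_i$ in $C$. As $x$ has a simple zero at
$Q_i$, we find that $a_i$ is congruent to $j$ modulo $N$ for every
$i$.
\end{proof}

By Lemma \ref{kernel}, the image of $\phi$ maps onto
$(\Z/N)^{p^n-1}$. A subquotient of a finite abelian group is
isomorphic to a subgroup of it. Hence the class group of $K_n$
contains $(\Z/N)^{p^n-1}$, as Theorem \ref{unbounded} asserts.

\section{Applications to other function fields}

We end with two consequences of Theorem \ref{unbounded}. Write $h(K)$
for the class number of a global function field $K$. If
$K'\subset K''$ have the same constant field, then $h(K')$ divides
$h(K'')$, because the Jacobian of $K'$ is an isogeny factor of that
of $K''$.

\begin{prop}\label{anybase}
Let $K$ be a global function field with constant field $\F_q$, let
$v$ be a place of $K$, and let $N$ be a positive integer prime to
$p$. Then $K$ has a $\Z_p$-extension, totally ramified at $v$ and
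unramified elsewhere, whose $n$-th layer has class number divisible
by $N^{p^n-1}$ for every $n$.
\end{prop}
\begin{proof}
By the Riemann--Roch theorem there is an $x\in K$ whose only pole is
at $v$ and has order prime to $p$. Let $(K_n)$ be the Witt tower of
$[x^N]$ over $\F_q(x)$. The extension $KK_n/K$ is cyclic of degree
dividing $p^n$, and it is unramified outside $v$. The extension
$KK_1/K$ is given by $y_0^p-y_0=x^N$, and it is ramified at $v$,
since $x^N$ has a pole of order prime to $p$ there. So the inertia
group at $v$ is a subgroup of $\Z/p^n$ that maps onto $\Z/p$, and it
is therefore all of $\Z/p^n$. In particular $KK_n$ has constant field
$\F_q$. Hence $h(K_n)$ divides $h(KK_n)$, and Theorem \ref{unbounded}
applies.
\end{proof}

Let $P\in\F_q[T]$ be monic irreducible, and let $C_k^+$ be the
maximal real subfield of the Carlitz cyclotomic function field of
conductor $P^k$. By Hayes [Hy], $C_k^+$ is the largest abelian
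extension of $\F_q(T)$ of conductor dividing $P^k$ in which $\infty$
splits completely.

\begin{prop}
If $N$ is prime to $p$, $n\geq1$ and $k>Np^{n-1}$, then $N^{p^n-1}$
divides $h(C_k^+)$. In particular, for every $\ell\neq p$, the
$\ell$-part of $h(C_k^+)$ is unbounded as $k$ grows.
\end{prop}
\begin{proof}
In the proof of Proposition \ref{anybase}, take $K=\F_q(T)$, $v=P$
and $x=1/P$. The place $\infty$ of $K$ lies above $x=0$, so it splits
completely in $KK_n$. The extension $K/\F_q(x)$ is unramified at $P$,
so the largest upper break of $KK_n/K$ at $P$ is $Np^{n-1}$. Its
conductor is thus $P^{Np^{n-1}+1}$. It follows that
$KK_n\subset C_k^+$, and so $h(KK_n)$ divides $h(C_k^+)$.
\end{proof}

\end{document}
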